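\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Cl}{\mathcal{S}_\varepsilon}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\theta_\varepsilon}
\newcommand{\sm}{\setminus}
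\newcommand{\geo}{\mathrm{d}_{\mathbb{S}^1}}
\newcommand{\fto}{\stackrel{\mathrm{f}}{\to}}
\newcommand{\fn}[1]{\|#1\|_{\mathrm{flat}}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cart}{cart}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Adm}{Adm}

\title[The $N$-clock model by rounding and lifting]{The $N$-clock model by rounding and lifting:\\ a short proof of its variational limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Cicalese, Orlando and Ruf on the continuum limit of the $N$-clock model on the square lattice, when $N$ diverges slowly, critically, or fast as the lattice spacing vanishes. All three upper bounds follow from one inequality, obtained by rounding an $XY$ spin field after a random rotation. In the critical regime, where vortices are coupled to a $BV$ energy, the lower bound follows from $\ell^1$--$\ell^\infty$ duality for the angle increments. Cartesian currents appear only to write the limit in its original form.
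\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the planar $XY$ model, unit vectors on a square lattice tend to align with their neighbors, and the phase transition is driven by vortices~\cite{Ber,KT}. The $N$-clock model allows only $N$ equally spaced directions. It has domain walls, like the Ising model, and yet for large $N$ it has a transition of the $XY$ type~\cite{FS}.

Cicalese, Orlando and Ruf~\cite{COR,COR2,COR3} compared the two models at zero temperature, letting $N$ diverge while the lattice spacing vanishes. Depending on the rate, they found a total variation, the vortex energy of the $XY$ model~\cite{AC,ADGP}, or a coupling of the two. We reprove the three theorems of~\cite{COR} by a shorter route.

Let $\Omega\subset\RR^2$ be a bounded open set with Lipschitz boundary, and let $\Omega_\e:=\Omega\cap\e\ZZ^2$. Given $N_\e\in\NN$, put $\te:=2\pi/N_\e$ and $\Cl:=\{e^{\iota k\te}:k\in\ZZ\}$, where $\iota^2=-1$. The clock energy of $u\colon\Omega_\e\to\Cl$ is
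\[
E_\e(u):=\e^2\sum_{\{x,y\}\subset\Omega_\e,\ |x-y|=\e}|u(x)-u(y)|^2 .
\]
The same sum for $\Sph$-valued fields is the $XY$ energy.

An example explains both the scalings and our method. Suppose that a phase grows by $\alpha\in(0,\te)$ across each bond of a long row. Rounding it to multiples of $\te$ produces a staircase, with a step on a fraction $\alpha/\te$ of the bonds. The mean cost of a bond rises from about $\e^2\alpha^2$ to about $\e^2\te\alpha$. Thus the constraint adds $\e\te$ times a total variation. A vortex costs $2\pi\e^2|\log\e|$, so the two effects balance when $\te$ is of order $\e|\log\e|$.

Write $|\cdot|_1$ for the $1$-norm of a vector, $|\cdot|_{2,1}$ for the sum of the Euclidean norms of the columns of a matrix, and $\geo$ for the geodesic distance on $\Sph$. For $u\in BV(A;\Sph)$ set
\[
V(u;A):=\int_A|\nabla u|_{2,1}\,\dd x+|\DD^{(c)}u|_{2,1}(A)+\int_{J_u\cap A}\geo(u^-,u^+)|\nu_u|_1\,\dd\HH .
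\]

\begin{theorem}[Regime $\e|\log\e|\ll\te\ll1$]\label{thm:slow}
Suppose that $\e|\log\e|\ll\te\ll1$.
\begin{itemize}
\item[i)] If $u_\e\colon\Omega_\e\to\Cl$ and $\frac1{\e\te}E_\e(u_\e)\le C$, then a subsequence converges in $L^1(\Omega)$ to some $u\in BV(\Omega;\Sph)$.
\item[ii)] If $u_\e\colon\Omega_\e\to\Cl$ converges in $L^1(\Omega)$ to $u\in BV(\Omega;\Sph)$, then
\[
\liminf_{\e\to0}\tfrac1{\e\te}E_\e(u_\e)\ge V(u;\Omega).
\]
\item[iii)] Every $u\in BV(\Omega;\Sph)$ is the $L^1$ limit of fields $u_\e\colon\Omega_\e\to\Cl$ with
\[
\limsup_{\e\to0}\tfrac1{\e\te}E_\e(u_\e)\le V(u;\Omega).
\]
\end{itemize}
\end{theorem}

At the critical rate the limit also depends on the vortices. Let $\mu_u$ be the discrete vorticity of $u$ and let $\fto$ denote flat convergence (Section~\ref{sec:prelim}). Let $\X$ be the set of finite sums $\mu=\sum_hd_h\delta_{x_h}$ with distinct $x_h\in\Omega$ and $d_h\in\ZZ\sm\{0\}$. For $\mu\in\X$ and $u\in BV(\Omega;\Sph)$ put
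\[
F(\mu,u):=\int_\Omega|\nabla u|_{2,1}\,\dd x+|\DD^{(c)}u|_{2,1}(\Omega)+\mathcal J(\mu,u;\Omega).
\]
Here $\mathcal J$ is the surface energy of~\cite{COR}, an infimum over Cartesian currents that we recall in~\eqref{eq:J}.

\begin{theorem}[Regime $\te\sim\e|\log\e|$]\label{thm:critical}
Suppose that $\e|\log\e|/\te\to\lambda\in(0,\infty)$.
\begin{itemize}
\item[i)] If $u_\e\colon\Omega_\e\to\Cl$ and $\frac1{\e\te}E_\e(u_\e)\le C$, then along a subsequence $\mu_{u_\e}\fto\mu\in\X$ and $u_\e\to u\in BV(\Omega;\Sph)$ in $L^1(\Omega)$.
\item[ii)] If $u_\e\colon\Omega_\e\to\Cl$, $\mu_{u_\e}\fto\mu\in\X$ and $u_\e\to u\in BV(\Omega;\Sph)$ in $L^1(\Omega)$, then
\[
\liminf_{\e\to0}\tfrac1{\e\te}E_\e(u_\e)\ge F(\mu,u)+2\pi\lambda|\mu|(\Omega).
\]
\item[iii)] For all $\mu\in\X$ and $u\in BV(\Omega;\Sph)$ there are $u_\e\colon\Omega_\e\to\Cl$ with $\mu_{u_\e}\fto\mu$, $u_\e\to u$ in $L^1(\Omega)$, and
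\[
\limsup_{\e\to0}\tfrac1{\e\te}E_\e(u_\e)\le F(\mu,u)+2\pi\lambda|\mu|(\Omega).
\]
\end{itemize}
\end{theorem}

The statement in~\cite{COR} is the case $\te=\e|\log\e|$. In the last regime the constraint is invisible even to the renormalized energy $\WW$ and the core energy $\gamma$ of the $XY$ model, which are defined in~\eqref{eq:Wgamma}.

\begin{theorem}[Regime $\te\ll\e$]\label{thm:fast}
Suppose that $\te\ll\e$, let $M\in\NN$, and write $G_\e:=\e^{-2}E_\e-2\pi M|\log\e|$.
\begin{itemize}
\item[i)] If $u_\e\colon\Omega_\e\to\Cl$ and $G_\e(u_\e)\le C$, then along a subsequence $\mu_{u_\e}\fto\mu\in\X$ with $|\mu|(\Omega)\le M$. In case of equality, $|d_h|=1$ for all $h$.
\item[ii)] If $u_\e\colon\Omega_\e\to\Cl$ and $\mu_{u_\e}\fto\mu=\sum_{h=1}^Md_h\delta_{x_h}\in\X$ with $|d_h|=1$, then
\[
\liminf_{\e\to0}G_\e(u_\e)\ge\WW(\mu)+M\gamma.
\]
\item[iii)] For every $\mu$ as in ii) there are $u_\e\colon\Omega_\e\to\Cl$ with $\mu_{u_\e}\fto\mu$ and
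\[
\limsup_{\e\to0}G_\e(u_\e)\le\WW(\mu)+M\gamma.
\]
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:critical} in~\cite{COR} attaches a current to each spin field, removes dipoles by a ball construction, and applies the closure theorem for rectifiable currents. Its recovery sequence needs extension and approximation theorems for Cartesian currents, and a dyadic interpolation around each vortex from~\cite{COR2}. We replace these steps by two observations.

First, the staircase estimate holds for \emph{every} $\Sph$-valued lattice field once we average over a global rotation (Lemma~\ref{lem:round}). It needs no separate treatment of the vortex cores, so nothing has to be glued. Second, the $\ell^1$ distance of the angle increments from the discrete gradients is bounded by the flat norm of the vorticity (Proposition~\ref{prop:compact}). This gives a phase for the limit without locating any dipole.

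Both devices have a history. Averaging over a threshold underlies the coarea formula and dithered quantization~\cite{GS}, and D\'avila and Ignat~\cite{DI} average over the position of a cut in $\Sph$ to construct liftings. The duality is a lattice form of the one behind minimal connections~\cite{BCL,BMP,Ign}; flows on the dual graph are used in~\cite{GPS} to remove dipoles from minimizers. Minimal liftings describe $\Gamma$-limits of a different model in~\cite{BMS}. Lemma~\ref{lem:bond} and the slicing in Section~\ref{sec:slow} follow~\cite{COR2,COR3}, and the $XY$ construction in Section~\ref{sec:fast} follows~\cite{ADGP}.

No result of~\cite{COR,COR2,COR3} is assumed. Besides standard facts on $BV$ and Sobolev maps, we quote two results that are also quoted in~\cite{COR}. One is the compactness and lower bound for the $XY$ model (Theorem~\ref{thm:XY}). The other is the description of Cartesian currents by liftings (Theorem~\ref{thm:GMS}), which serves only to identify $\mathcal J$.

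\section{Notation and preliminaries}\label{sec:prelim}

We identify $\RR^2$ with $\mathbb C$, write $\curl m=\partial_1m_2-\partial_2m_1$, and let $U_s:=\{x:\dist(x,\Omega)<s\}$. For $\mu\in\X$ we put $\Omega_\mu:=\Omega\sm\supp\mu$. The flat norm $\fn{\mu}$ is the supremum of $\langle\mu,\zeta\rangle$ over $1$-Lipschitz functions $\zeta$ with compact support in $\Omega$, and $\fto$ is convergence in this norm. All our convergences of fields and vorticities are metric, so diagonal arguments apply. We assume $\te<1$ throughout.

\subsection{BV-functions}
Our reference is~\cite{AFP}. Every $\varphi\in BV(\Omega)$ extends to a function in $BV(\RR^2)$ with $|\DD\varphi|(\partial\Omega)=0$ \cite[Proposition~3.21]{AFP}. Every $u\in BV(\Omega;\Sph)$ has a lifting $\varphi\in BV(\Omega)$, that is, $u=e^{\iota\varphi}$~\cite{GMS,DI}; the same holds on intervals. For any such lifting the chain rule gives
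\begin{equation}\label{eq:chain}
|\nabla u|_{2,1}=|\nabla\varphi|_1,\qquad|\DD^{(c)}u|_{2,1}=|\DD^{(c)}\varphi|_1,\qquad u^\pm=e^{\iota\varphi^\pm}.
\end{equation}

\subsection{Angle increments and vorticity}
A \emph{bond} is an oriented segment $b=[x,x+\e e_k]$ with $x\in\e\ZZ^2$ and $k\in\{1,2\}$. We set $e_b:=e_k$ and $\dd\psi(b):=\psi(x+\e e_k)-\psi(x)$. A \emph{cell} is a square $c=x+[0,\e]^2$, with center $p_c$. Let $p_b^\ell,p_b^r$ be the centers of the cells to the left and to the right of $b$. Let $b^*$ be the segment joining them, and put $\dd^*\zeta(b):=\zeta(p^\ell_b)-\zeta(p_b^r)$. A lattice function is identified with the function that is constant on the squares $x+[-\frac\e2,\frac\e2)^2$, so its jumps lie on the segments $b^*$. Spin fields are extended outside $\Omega_\e$ by arbitrary unit vectors.

Let $v=e^{\iota\phi}\colon\Omega_\e\to\Sph$ with $\phi\in[0,2\pi)$. The \emph{increment} $\alpha_v(b)\in[-\pi,\pi]$ is congruent to $\dd\phi(b)$ modulo $2\pi$, and equals $\dd\phi(b)$ if this is $\pm\pi$. Let $2\pi d_v(c)$ be the counterclockwise circulation of $\alpha_v$ around $c$; then $d_v(c)\in\ZZ$. With $f(t):=2-2\cos t$, define
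\begin{align*}
X_\e(v)&:=\sum_bf(\alpha_v(b)), & L_\e(v)&:=\e\sum_b|\alpha_v(b)|,\\
\mu_v&:=\sum_{c\subset\Omega}d_v(c)\,\delta_{p_c}, & m_v&:=\sum_b\alpha_v(b)\,e_b\,\HH\mres b^*,
\end{align*}
where $b$ runs over the bonds with both ends in $\Omega$. We write $X_\e(v;A)$ if both ends are required to lie in $A$. For clock fields, $E_\e=\e^2X_\e$.

If $\zeta$ is compactly supported in $\Omega$ at distance more than $2\e$ from $\partial\Omega$, summation by parts gives
\begin{equation}\label{eq:stokes}
2\pi\langle\mu_v,\zeta\rangle=\sum_b\alpha_v(b)\,\dd^*\zeta(b).
\end{equation}
For smooth $\zeta$ the right side is $\langle\curl m_v,\zeta\rangle$. Hence, on each open $A\Subset\Omega$ and for small $\e$,
\begin{equation}\label{eq:mv}
\curl m_v=2\pi\mu_v,\qquad|\DD v|(A)\le V(v;A)=|m_v|_1(A)\le L_\e(v).
\end{equation}

\begin{remark}
In~\cite{COR} the interpolation and the Dirac masses are shifted by half a cell. Cells crossing $\partial\Omega$ are also counted there, after extending $v$ with comparable energy. A cell with $d_v(c)\ne0$ has a side with $|\alpha_v|\ge\pi/2$, so there are at most $CX_\e(v)$ such cells. The two vorticities therefore differ by at most $C\e X_\e(v)$ in flat norm. This is negligible whenever $X_\e(v)\le C|\log\e|$, so the theorems do not depend on the convention.
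\end{remark}

The lower bounds use the clock constraint only through the next inequality.

\begin{lemma}\label{lem:bond}
If $u\colon\Omega_\e\to\Cl$, then $f(\alpha_u(b))\ge(1-\te^2)\te|\alpha_u(b)|$ for every bond. In particular, $\frac1{\e\te}E_\e(u)\ge(1-\te^2)L_\e(u)$.
\end{lemma}
\begin{proof}
The number $\alpha=|\alpha_u(b)|\le\pi$ is a multiple of $\te$. If $\alpha\ge3\te$, use $f(\alpha)\ge4\alpha^2/\pi^2\ge\te\alpha$. If $\alpha\in\{\te,2\te\}$, use $f(\alpha)\ge\alpha^2(1-\alpha^2/12)$.
\end{proof}

\subsection{Results for the classical $XY$ model}
Let $\mu=\sum_{h=1}^Md_h\delta_{x_h}\in\X$ with $|d_h|=1$. Let $W_\eta(\mu)$ be the minimum of $\int|\nabla w|^2$ over $w\in H^1(\Omega\sm\bigcup_h\overline B_\eta(x_h);\Sph)$ such that
\begin{equation}\label{eq:datum}
w(x)=\beta_h\Big(\frac{x-x_h}{|x-x_h|}\Big)^{d_h}
\end{equation}
on $\partial B_\eta(x_h)$, for some $\beta_h\in\Sph$. Let $\gamma(\e,\rho)$ be the minimum of $X_\e(v;B_\rho)$ over $\Sph$-valued fields on $B_\rho\cap\e\ZZ^2$ that equal $x/|x|$ within distance $\e$ of $\partial B_\rho$. By \cite[Theorem~4.1]{ADGP} the limits
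\begin{equation}\label{eq:Wgamma}
\WW(\mu):=\lim_{\eta\to0}\big(W_\eta(\mu)-2\pi M|\log\eta|\big),\qquad\gamma:=\lim_{\e\to0}\Big(\gamma(\e,\rho)-2\pi\log\frac\rho\e\Big)
\end{equation}
exist and are finite, and $\gamma$ does not depend on $\rho$.\footnote{In~\cite{ADGP} the datum is imposed on the boundary of the union of the cells contained in $\overline B_\rho$. A competitor for either problem, extended by $x/|x|$, is a competitor for the other on $B_{\rho+2\e}$, at an extra cost $O(\e/\rho)$. Both minima depend only on $\e/\rho$, so the limits agree.}

\begin{theorem}[{\cite[Theorems~3.1 and~4.2]{ADGP}}]\label{thm:XY}
Let $v_\e\colon\Omega_\e\to\Sph$ satisfy $X_\e(v_\e)\le C|\log\e|$.
\begin{itemize}
\item[a)] Along a subsequence, $\mu_{v_\e}\fto\mu\in\X$, and for every $h$ and every small $\rho>0$
\[
\liminf_{\e\to0}\frac{X_\e(v_\e;B_\rho(x_h))}{|\log\e|}\ge2\pi|d_h| .
\]
\item[b)] If moreover $X_\e(v_\e)\le2\pi M|\log\e|+C$, then $|\mu|(\Omega)\le M$. In case of equality, $|d_h|=1$ for all $h$, and along that subsequence
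\[
\liminf_{\e\to0}\big(X_\e(v_\e)-2\pi M|\log\e|\big)\ge\WW(\mu)+M\gamma.
\]
\end{itemize}
\end{theorem}

\section{Phase gradients and currents}

\subsection{Phase gradients}
The following class will contain the limits of the measures $m_{u_\e}$.

\begin{definition}\label{def:A}
Let $\mu\in\X$ and $u\in BV(\Omega;\Sph)$. A finite $\RR^2$-valued measure $m$ on $\Omega$ belongs to $\A(\mu,u)$ if
\begin{itemize}
\item[(A1)] $\curl m=2\pi\mu$ in $\Omega$;
\item[(A2)] near each point of $\Omega_\mu$ there is a $BV$ function $\varphi$ with $u=e^{\iota\varphi}$ and $m=\DD\varphi$.
\end{itemize}
\end{definition}

For any finite sum $\mu=\sum_hd_h\delta_{x_h}$ in $\RR^2$ with $d_h\in\ZZ$, put
\[
\Phi_\mu(x):=\prod_h\Big(\frac{x-x_h}{|x-x_h|}\Big)^{d_h},\qquad a_\mu(x):=\sum_hd_h\frac{\iota(x-x_h)}{|x-x_h|^2}.
\]
Away from the atoms, $a_\mu$ is the gradient of the local phases of $\Phi_\mu$. Also $a_\mu\in L^1_{\rm loc}$ and $\curl a_\mu=2\pi\mu$. If $\varphi\in BV(\Omega)$ is a lifting of $u\overline{\Phi}_\mu$, then $a_\mu+\DD\varphi\in\A(\mu,u)$, so this class is not empty. Up to vortices in the holes of $\Omega$, every element arises in this way.

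\begin{lemma}\label{lem:global}
Let $m\in\A(\mu,u)$. There are $\varphi\in BV(\Omega)$ and a measure $\tilde\mu$, obtained from $\mu$ by adding finitely many integer atoms outside $\overline\Omega$, such that
\[
u=\Phi_{\tilde\mu}e^{\iota\varphi}\qquad\text{and}\qquad m=a_{\tilde\mu}+\DD\varphi\qquad\text{in }\Omega .
\]
In particular, $m$ has no atoms.
\end{lemma}
\begin{proof}
On a disc $B\subset\Omega$ the curl-free measure $m-a_\mu$ equals $\DD\psi$ for some $\psi\in BV(B)$. By (A2), $u\overline\Phi_\mu e^{-\iota\psi}$ is locally constant on the connected set $B\sm\supp\mu$. After adding a constant to $\psi$, it equals $1$. Two such functions $\psi$ differ on the overlap of their discs by a constant in $2\pi\ZZ$. Continuation along loops therefore defines a homomorphism $H_1(\Omega)\to2\pi\ZZ$.

Since $\Omega$ is Lipschitz, $\RR^2\sm\Omega$ has finitely many bounded components, and each contains a point $q_l\notin\overline\Omega$. The winding numbers about the $q_l$ generate $\mathrm{Hom}(H_1(\Omega),\ZZ)$. So for suitable $n_l\in\ZZ$ the homomorphism vanishes once $\mu$ is replaced by $\tilde\mu=\mu+\sum_l n_l\delta_{q_l}$. The local functions then patch to $\varphi\in BV_{\rm loc}(\Omega)$ with the required identities. As $|\DD\varphi|(\Omega)<\infty$, Poincar\'e's inequality gives $\varphi\in BV(\Omega)$.
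\end{proof}

\subsection{Cartesian currents}
For a bounded open set $O\subset\RR^2$, the class $\cart(O\times\Sph)$ consists of the integer rectifiable $2$-currents $T$ of finite mass in $O\times\RR^2$ that are carried by $O\times\Sph$, have no boundary in $O\times\RR^2$, project onto $\llbracket O\rrbracket$, and satisfy $T\mres\dd x\ge0$. For a real $BV$ function $\varphi$, let $T_\varphi$ be the image under $(x,\vartheta)\mapsto(x,e^{\iota\vartheta})$ of its graph, completed by vertical segments over $J_\varphi$.

\begin{theorem}[{\cite[pp.~97--108]{GMS}}]\label{thm:GMS}
If $B$ is a disc, then $\cart(B\times\Sph)=\{T_\varphi:\varphi\in BV(B)\}$.
\end{theorem}

The objects attached to $T$ in~\cite{GMS,COR} are read off from a local representation $T=T_\varphi$. The underlying map is $u_T=e^{\iota\varphi}$. The jump-concentration set is $J_T=J_\varphi$, with normal $\nu_T=\nu_\varphi$. The vertical curve over a point of $J_T$ is the image of the segment from $\varphi^-$ to $\varphi^+$, so its length with multiplicity is $\ell_T=|\varphi^+-\varphi^-|$.

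A current in $\cart(\Omega_\mu\times\Sph)$ is regarded as a current in $\Omega\times\RR^2$ with no mass over $\supp\mu$. It belongs to $\Adm(\mu,u;\Omega)$ if $u_T=u$ and $\partial T=-\mu\times\llbracket\Sph\rrbracket$ in $\Omega\times\RR^2$. The surface energy of~\cite{COR} is
\begin{equation}\label{eq:J}
\mathcal J(\mu,u;\Omega):=\inf\Big\{\int_{J_T}\ell_T\,|\nu_T|_1\,\dd\HH:\ T\in\Adm(\mu,u;\Omega)\Big\}.
\end{equation}
After the next proposition, currents will not be used again.

\begin{proposition}\label{prop:dict}
$F(\mu,u)=\inf\{|m|_1(\Omega):m\in\A(\mu,u)\}$.
\end{proposition}
\begin{proof}
On a disc, the pair $(e^{\iota\varphi},\DD\varphi)$ determines $\varphi$ up to a constant in $2\pi\ZZ$, and hence determines $T_\varphi$. Conversely, $T=T_\varphi$ determines $m=\DD\varphi$ through
\begin{equation}\label{eq:Tm}
T\big((g_1\,\dd x^1+g_2\,\dd x^2)\wedge\dd\vartheta\big)=\int g_1\,\dd m_2-\int g_2\,\dd m_1
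\end{equation}
for test functions $g_1(x),g_2(x)$. The mass of $T_\varphi$ lies between $|m|(B)$ and $|B|+|m|(B)$. Thus Theorem~\ref{thm:GMS} gives a bijection between the currents $T\in\cart(\Omega_\mu\times\Sph)$ with $u_T=u$ and the finite measures $m$ on $\Omega_\mu$ satisfying (A2). We extend $m$ by zero to $\Omega$; by Lemma~\ref{lem:global} no element of $\A(\mu,u)$ is lost. By~\eqref{eq:chain},
\[
|m|_1(\Omega)=\int_\Omega|\nabla u|_{2,1}\,\dd x+|\DD^{(c)}u|_{2,1}(\Omega)+\int_{J_T}\ell_T\,|\nu_T|_1\,\dd\HH .
\]

It remains to show that $\partial T=-\mu\times\llbracket\Sph\rrbracket$ is equivalent to (A1). Both currents act only on the restriction of a test $1$-form $\omega$ to $\Omega\times\Sph$. Write the coefficient of $\dd\vartheta$ in $\omega$ as $\zeta(x)+\partial_\vartheta g(x,\vartheta)$, where $\zeta$ is its mean over $\Sph$. Then $\omega=\zeta\,\dd\vartheta+\dd g+\omega'$, where $\omega'$ involves only $\dd x^1$ and $\dd x^2$.

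Let $\kappa_\rho(x)$ be a cutoff that vanishes near $\supp\mu$, equals $1$ outside its $\rho$-neighborhood, and has $|\nabla\kappa_\rho|\le C/\rho$. Then
\[
0=T(\dd(\kappa_\rho\omega'))=T(\kappa_\rho\,\dd\omega')+T(\dd\kappa_\rho\wedge\omega').
\]
The last form is a multiple of $\dd x^1\wedge\dd x^2$, so the last term is at most $C\int|\nabla\kappa_\rho|\,\dd x\le C\rho$ in modulus. Letting $\rho\to0$ gives $T(\dd\omega')=0$. By~\eqref{eq:Tm},
\[
\partial T(\omega)=T(\dd\zeta\wedge\dd\vartheta)=-\langle\curl m,\zeta\rangle,\qquad\text{while}\qquad(\mu\times\llbracket\Sph\rrbracket)(\omega)=2\pi\langle\mu,\zeta\rangle .\qedhere
\]
\end{proof}

\section{A compactness result}

\begin{proposition}\label{prop:compact}
Let $u_\e\colon\Omega_\e\to\Sph$ satisfy $L_\e(u_\e)\le C$. Along a subsequence, $u_\e\to u\in BV(\Omega;\Sph)$ in $L^1(\Omega)$, and $m_{u_\e}$ converges weakly$^*$ in $\Omega$ to a finite measure $m$. If also $\mu_{u_\e}\fto\mu\in\X$, then $m\in\A(\mu,u)$.
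\end{proposition}
\begin{proof}
The two convergences and (A1) follow from~\eqref{eq:mv}, from $|u_\e|=1$, and from compactness in $BV_{\rm loc}$. To prove (A2), fix an open square $Q\Subset\Omega_\mu$ with sides parallel to the axes. Let $R_\e$ be the rectangle formed by the cells that meet $Q$, and write $\alpha:=\alpha_{u_\e}$.

\emph{Step 1} (The increments are almost a gradient). Choose a real function $\psi_\e$ on the vertices of $R_\e$ that minimizes
\[
\Delta_\e:=\e\sum_{b\subset R_\e}|\alpha(b)-\dd\psi_\e(b)| .
\]
This is the $\ell^1$ distance of a vector from a subspace. By finite-dimensional duality, $\Delta_\e=\e\sum_{b\subset R_\e}\alpha(b)\xi(b)$ for some $\xi$ with $|\xi|\le1$ that is orthogonal to all discrete gradients.

Extended by zero, $\xi$ has zero divergence at every vertex. Hence it has a stream function: $\e\xi=\dd^*\zeta$, where $\zeta$ is defined on the centers of the cells and vanishes outside $R_\e$. The piecewise bilinear interpolation of $\zeta$ is $\sqrt2$-Lipschitz. It is supported within distance $\e$ of $R_\e$, and so away from $\supp\mu$ and $\partial\Omega$. By~\eqref{eq:stokes},
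\[
\Delta_\e=2\pi\langle\mu_{u_\e},\zeta\rangle=2\pi\langle\mu_{u_\e}-\mu,\zeta\rangle\le2\sqrt2\,\pi\,\fn{\mu_{u_\e}-\mu}\to0 .
\]

\emph{Step 2} (Passing to the limit). Across a bond $b\subset R_\e$, the jump of $u_\e e^{-\iota\psi_\e}$ has modulus
\[
|e^{\iota(\alpha(b)-\dd\psi_\e(b))}-1|\le|\alpha(b)-\dd\psi_\e(b)|.
\]
Therefore
\[
|\DD\psi_\e-m_{u_\e}|(Q)\le\Delta_\e\qquad\text{and}\qquad|\DD(u_\e e^{-\iota\psi_\e})|(Q)\le\Delta_\e .
\]
Normalize $\psi_\e$ to have mean zero on $Q$. By the first bound, a subsequence converges in $L^1(Q)$ to some $\psi\in BV(Q)$ with $\DD\psi=m$. By the second, $ue^{-\iota\psi}$ is a constant $e^{\iota t}$. Then $\varphi:=\psi+t$ satisfies (A2) on $Q$.
\end{proof}

\section{Proofs in the regime \texorpdfstring{$\te\sim\e|\log\e|$}{theta \textasciitilde{} eps |log eps|}}

\begin{proof}[Proof of Theorem~\ref{thm:critical}, i) and ii)]
A bound on $\frac1{\e\te}E_\e(u_\e)=\frac\e\te X_\e(u_\e)$ gives $X_\e(u_\e)\le C|\log\e|$ and, by Lemma~\ref{lem:bond}, $L_\e(u_\e)\le C$. So i) follows from Theorem~\ref{thm:XY} and Proposition~\ref{prop:compact}.

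For ii), we may pass to a subsequence along which the lower limit is a finite limit and $m_{u_\e}$ converges weakly$^*$ to some $m\in\A(\mu,u)$. Fix a small $\rho>0$ and put $A_\rho:=\Omega\sm\bigcup_h\overline B_{2\rho}(x_h)$. Applying Lemma~\ref{lem:bond} to the bonds not contained in the discs $B_\rho(x_h)$, we get for small $\e$
\[
\frac1{\e\te}E_\e(u_\e)\ge\frac\e\te\sum_hX_\e(u_\e;B_\rho(x_h))+(1-\te^2)\,|m_{u_\e}|_1(A_\rho).
\]
By Theorem~\ref{thm:XY}~a) and the lower semicontinuity of the total variation, the limit is at least $2\pi\lambda|\mu|(\Omega)+|m|_1(A_\rho)$. Since $m$ has no atoms, $|m|_1(A_\rho)\to|m|_1(\Omega)$ as $\rho\to0$. Finally, $|m|_1(\Omega)\ge F(\mu,u)$ by Proposition~\ref{prop:dict}.
\end{proof}

The next lemma gives the upper bound in all three regimes.

\begin{lemma}[Rounding]\label{lem:round}
For every $v\colon\Omega_\e\to\Sph$ there is $u\colon\Omega_\e\to\Cl$ with $|u-v|\le\te$, with $\fn{\mu_u-\mu_v}\le\e X_\e(v)$, and with
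\begin{equation}\label{eq:round}
X_\e(u)\le X_\e(v)+\sum_b\min\{\te|\alpha_v(b)|,\ \te^2\}.
\end{equation}
\end{lemma}
\begin{proof}
Write $\theta=\te$ and $v=e^{\iota\phi}$. For $t\in[0,1)$ define
\[
u_t:=\exp\big(\iota\theta\lfloor\phi/\theta+t\rfloor\big).
\]
This field takes values in $\Cl$. It does not depend on the choice of $\phi$, because $2\pi/\theta\in\NN$. So for a given bond $b$ we may assume that $\dd\phi(b)=\alpha_v(b)=(k+s)\theta$, with $k\in\ZZ$ and $s\in[0,1)$. The integer part then changes along $b$ by $k+1$ for a set of $t$ of measure $s$, and by $k$ otherwise. Since $f''\le2$,
\[
\int_0^1f(\alpha_{u_t}(b))\,\dd t=(1-s)f(k\theta)+sf((k+1)\theta)\le f(\alpha_v(b))+s(1-s)\theta^2 .
\]
Moreover $s(1-s)\le\dist(k+s,\ZZ)\le\min\{|\alpha_v(b)|/\theta,1\}$. Summing over $b$, we see that~\eqref{eq:round} holds on average over $t$, and hence for some $u=u_t$.

We have $u=ve^{\iota\sigma}$ with $\theta(t-1)<\sigma\le\theta t$. Thus $|u-v|\le\theta$, and $\alpha_u=\alpha_v+\dd\sigma+2\pi n$ with $n(b)\in\{-1,0,1\}$. If $|\alpha_v(b)|\le\pi/2$, then $|\alpha_v(b)+\dd\sigma(b)|<\pi$ and so $n(b)=0$. Hence $n\ne0$ on at most $X_\e(v)/2$ bonds. As $\dd\sigma$ has no circulation,
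\[
\mu_u-\mu_v=\sum_bn(b)\big(\delta_{p_b^\ell}-\delta_{p_b^r}\big),
\]
where the centers of cells not contained in $\Omega$ are omitted. A test function has modulus at most $\e$ at an omitted center, so each term has flat norm at most $2\e$.
\end{proof}

We will round the restrictions to the lattice of the following maps.

\begin{lemma}\label{lem:sample}
Let $\mu\in\X$ with $|d_h|=1$, let $\tilde\mu$ be $\mu$ plus finitely many integer atoms outside $\overline\Omega$, and let $\varphi\in C^\infty(\RR^2)$. Put $v:=\Phi_{\tilde\mu}e^{\iota\varphi}$, with arbitrary values at the atoms, and $a:=a_{\tilde\mu}+\nabla\varphi$. Then the fields $v_\e:=v|_{\Omega_\e}$ satisfy $v_\e\to v$ in $L^1(\Omega)$, $\mu_{v_\e}\fto\mu$, and
\[
X_\e(v_\e)\le2\pi|\mu|(\Omega)|\log\e|+C,\qquad\limsup_{\e\to0}L_\e(v_\e)\le\int_\Omega|a|_1\,\dd x .
\]
\end{lemma}
\begin{proof}
The $L^1$ convergence follows by dominated convergence. Let $r(x):=\min\{1,\dist(x,\supp\mu)\}$. Near $\overline\Omega$ we have $|a|\le r^{-1}+C$ and $|\nabla a|\le Cr^{-2}$. Call a bond $b=[x,x+\e e_k]$ regular if $r(x)\ge4\e$. The number of other bonds is bounded.

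Along a regular bond the phase of $v$ changes by less than $\pi$, for small $\e$. Hence $\alpha_{v_\e}(b)=\int_ba\cdot e_k\,\dd\HH$, and
\[
|\alpha_{v_\e}(b)|\le\e|a(y)\cdot e_k|+C\e^2r(y)^{-2}\qquad\text{for all }y\in x+[0,\e)^2.
\]
Average over $y$ and sum over the bonds. With $D_\e:=U_{2\e}\cap\{r>\e\}$ and $f(t)\le t^2$, this gives
\begin{align*}
L_\e(v_\e)&\le C\e+\int_{D_\e}\big(|a|_1+C\e r^{-2}\big)\,\dd y\le\int_{U_{2\e}}|a|_1\,\dd y+C\e|\log\e|,\\
X_\e(v_\e)&\le C+\int_{D_\e}\big(r^{-1}+C+C\e r^{-2}\big)^2\,\dd y\le2\pi|\mu|(\Omega)|\log\e|+C.
\end{align*}

The circulation of $\alpha_{v_\e}$ along a loop of regular bonds equals that of $a$. So $\mu_{v_\e}$ is carried by a bounded number of cells within distance $C\e$ of $\supp\mu$, and its total mass near $x_h$ is $d_h$. Since $|d_{v_\e}(c)|\le2$, it follows that $\fn{\mu_{v_\e}-\mu}\le C\e$.
\end{proof}

\begin{proposition}\label{prop:upper}
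Suppose that $\e\ll\te\ll1$, and let $m\in\A(\mu,u)$. There are $u_\e\colon\Omega_\e\to\Cl$ with $u_\e\to u$ in $L^1(\Omega)$, $\mu_{u_\e}\fto\mu$, and
\begin{equation}\label{eq:upper}
\limsup_{\e\to0}\Big(\frac1{\e\te}E_\e(u_\e)-2\pi|\mu|(\Omega)\frac{\e|\log\e|}{\te}\Big)\le|m|_1(\Omega).
\end{equation}
\end{proposition}
\begin{proof}
Write $u=\Phi_{\tilde\mu}e^{\iota\varphi}$ and $m=a_{\tilde\mu}+\DD\varphi$ as in Lemma~\ref{lem:global}.

\emph{Step 1} (Smooth phase and unit degrees). If $\varphi\in C^\infty(\RR^2)$ and all $|d_h|=1$, take the fields $v_\e$ of Lemma~\ref{lem:sample} and round them by Lemma~\ref{lem:round}. The resulting fields $u_\e$ have the required limits, and~\eqref{eq:round} gives
\[
\frac1{\e\te}E_\e(u_\e)\le\frac\e\te X_\e(v_\e)+L_\e(v_\e).
\]
Since $\e/\te\to0$, the estimates of Lemma~\ref{lem:sample} yield~\eqref{eq:upper}.

\emph{Step 2} (General case). Extend $\varphi$ to $\RR^2$ with $|\DD\varphi|(\partial\Omega)=0$, and extend $m$ by the formula $m=a_{\tilde\mu}+\DD\varphi$. Let $\varphi_j:=\varphi*\varrho_j$, where $\varrho_j$ are standard mollifiers. Obtain $\tilde\mu_j$ from $\tilde\mu$ by splitting each $d_h\delta_{x_h}$ into $|d_h|$ distinct unit atoms of the same sign within distance $1/j$ of $x_h$. For large $j$ we have $|\tilde\mu_j|(\Omega)=|\mu|(\Omega)$. Also $\tilde\mu_j\mres\Omega\fto\mu$ and $\Phi_{\tilde\mu_j}e^{\iota\varphi_j}\to u$ in $L^1(\Omega)$. Finally,
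\[
a_{\tilde\mu_j}+\nabla\varphi_j=m*\varrho_j+\big(a_{\tilde\mu_j}-a_{\tilde\mu}*\varrho_j\big).
\]
The bracket tends to zero in $L^1(\Omega)$, because translations are continuous in $L^1_{\rm loc}$. Hence
\[
\limsup_{j\to\infty}\int_\Omega|a_{\tilde\mu_j}+\nabla\varphi_j|_1\,\dd x\le|m|_1(\overline\Omega)=|m|_1(\Omega).
\]
Apply Step~1 for each $j$ and take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}, iii)]
Apply Proposition~\ref{prop:upper} to a minimizing sequence for the infimum in Proposition~\ref{prop:dict}, and take a diagonal sequence.
\end{proof}

The same argument gives the upper bound in the regime $\e\ll\te\ll\e|\log\e|$ studied in~\cite{COR2}.

\section{Proofs in the regime \texorpdfstring{$\e|\log\e|\ll\te\ll1$}{eps |log eps| << theta << 1}}\label{sec:slow}

Vortices are now free of charge. We use this by sampling $u$ on a coarse lattice and accepting whatever vortices appear. Two properties of $V$ are needed.

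\begin{lemma}\label{lem:slice}
For bounded open $A$, the functional $V(\,\cdot\,;A)$ is lower semicontinuous on $BV(A;\Sph)$ with respect to $L^1$ convergence. If $u\in BV_{\rm loc}(\RR^2;\Sph)$ and $\tau>0$, then
\begin{equation}\label{eq:transl}
\sum_{k=1}^2\int_{U_\tau}\geo\big(u(x+\tau e_k),u(x)\big)\,\dd x\le\tau\,V(u;U_{2\tau}).
\end{equation}
\end{lemma}
\begin{proof}
For a bounded interval $I$ and $w\in BV(I;\Sph)$, let
\[
\var(w;I):=\int_I|w'|\,\dd t+|\DD^{(c)}w|(I)+\sum_{t\in J_w}\geo(w^-(t),w^+(t)).
\]
By the chain rule, $\var(w;I)\le|\DD\varphi|(I)$ for every $BV$ lifting $\varphi$ of $w$, with equality if no jump of $\varphi$ exceeds $\pi$ in modulus. This can be arranged by correcting finitely many jumps by multiples of $2\pi$. So $\var(w;I)$ is the least variation of a lifting. It follows that $\geo(w(s),w(t))\le\var(w;(s,t))$ for a.e.\ $s<t$. It also follows, by compactness of optimal liftings modulo $2\pi$, that $\var(\,\cdot\,;I)$ is $L^1$ lower semicontinuous. We extend $\var$ additively to open subsets of $\RR$.

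Let $u^k_y$ and $A^k_y$ be the slices of $u$ and $A$ along the lines parallel to $e_k$. By \cite[Theorems~3.107 and~3.108]{AFP},
\[
V(u;A)=\sum_{k=1}^2\int_\RR\var(u^k_y;A^k_y)\,\dd y .
\]
If $u_j\to u$ in $L^1(A)$, then along a subsequence almost every slice converges in $L^1$, and Fatou's lemma gives the lower semicontinuity. Integrating the bound on $\geo(w(s),w(s+\tau))$ over $s$ and over the slices gives~\eqref{eq:transl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Part i) follows from Lemma~\ref{lem:bond} and Proposition~\ref{prop:compact}. For ii), Lemma~\ref{lem:bond} and~\eqref{eq:mv} give $\frac1{\e\te}E_\e(u_\e)\ge(1-\te^2)V(u_\e;A)$ for open $A\Subset\Omega$ and small $\e$. Apply Lemma~\ref{lem:slice} and let $A\uparrow\Omega$.

For iii), extend a $BV$ lifting of $u$ to $\RR^2$ without creating variation on $\partial\Omega$. This extends $u$, and $V(u;U_{2\tau})\to V(u;\Omega)$ as $\tau\to0$. Fix a Borel representative of $u$. For $z\in[0,\tau)^2$, let $w_z$ be the restriction of $u$ to the lattice $z+\tau\ZZ^2$. Form $m_{w_z}$ and $\mu_{w_z}$ using all bonds and cells of this lattice, and let $m^z$ and $\mu^z$ be their restrictions to $\Omega$.

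We claim that $m^z\in\A(\mu^z,w_z)$. Property (A1) is the computation~\eqref{eq:stokes}. Near a point that is not the center of a cell, at most two squares of constancy meet, and we choose a phase whose jump is the increment between them. At a center with zero vorticity the four increments have zero circulation, so they are the jumps of a phase. This proves (A2).

Now average over $z$. By Fubini's theorem and~\eqref{eq:transl},
\[
\frac1{\tau^2}\int_{[0,\tau)^2}|m^z|_1(\Omega)\,\dd z\le\frac1\tau\sum_{k=1}^2\int_{U_\tau}\geo\big(u(x+\tau e_k),u(x)\big)\,\dd x\le V(u;U_{2\tau}).
\]
The mean of $\|w_z-u\|_{L^1(\Omega)}$ equals the mean of $\|u(\cdot+y)-u\|_{L^1(\Omega)}$ over $y\in[-\frac\tau2,\frac\tau2]^2$, which is at most $C\tau$. Hence, for some $z$,
\[
|m^z|_1(\Omega)+\tau^{-1/2}\|w_z-u\|_{L^1(\Omega)}\le V(u;U_{2\tau})+C\tau^{1/2}.
\]
Apply Proposition~\ref{prop:upper} to $m^z$. For fixed $\tau$ the vortex term in~\eqref{eq:upper} tends to zero, because $\e|\log\e|\ll\te$. A diagonal argument as $\tau\to0$ completes the proof.
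\end{proof}

\section{Proofs in the regime \texorpdfstring{$\te\ll\e$}{theta << eps}}\label{sec:fast}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Clock fields are $XY$ fields, so i) and ii) are contained in Theorem~\ref{thm:XY}. For iii), let $v_\e\colon\Omega_\e\to\Sph$ be a recovery sequence for the $XY$ model, that is,
\begin{equation}\label{eq:XYrec}
\mu_{v_\e}\fto\mu,\qquad\limsup_{\e\to0}\big(X_\e(v_\e)-2\pi M|\log\e|\big)\le\WW(\mu)+M\gamma .
\end{equation}
There are $O(\e^{-2})$ bonds, so Lemma~\ref{lem:round} gives clock fields $u_\e$ with
\[
X_\e(u_\e)\le X_\e(v_\e)+C\te^2/\e^2,\qquad\fn{\mu_{u_\e}-\mu_{v_\e}}\le C\e|\log\e| .
\]
Both errors tend to zero, which proves iii).

The existence of $v_\e$ is part of \cite[Theorem~4.2]{ADGP}. As the set of bonds near $\partial\Omega$ is slightly different there, we include the construction. Fix a small $\eta>0$ and put $\rho:=\eta/4$. Take a minimizer $w$ for $W_\eta(\mu)$ and extend it into each $B_\eta(x_h)$ by~\eqref{eq:datum}. The map $w\overline\Phi_\mu$ lies in $H^1(\Omega;\Sph)$, so it has $H^1$ phases on discs~\cite{BZ}. Adding $a_\mu$ to their gradient gives an element of $\A(\mu,w)$. By Lemma~\ref{lem:global}, $w=\Phi_{\tilde\mu}e^{\iota\varphi}$ with $\varphi\in H^1(\Omega)$, and $\varphi$ is smooth in each $B_\eta(x_h)$.

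Replace $\varphi$ by an $H^1$-close function in $C^\infty(\RR^2)$ that agrees with it on each $B_{\eta/2}(x_h)$. We obtain a map $v$, smooth near $\overline\Omega$ except at the points $x_h$, such that
\[
\int_{\Omega\sm\bigcup_hB_\rho(x_h)}|\nabla v|^2\,\dd x\le W_\eta(\mu)+2\pi M\log\frac\eta\rho+\eta .
\]
Let $x_h^\e$ be a lattice point nearest to $x_h$, and let $g_\e$ be a minimizer for $\gamma(\e,\rho)$. Set $v_\e(x):=\beta_h\,g_\e(x-x_h^\e)^{d_h}$ in $B_\rho(x_h^\e)$, and $v_\e:=v$ elsewhere. Each disc contributes $\gamma(\e,\rho)$ to $X_\e(v_\e)$. The $O(1/\e)$ bonds that leave a disc contribute $O(\e^2)$ each. The remaining sum converges to the integral above. By~\eqref{eq:Wgamma},
\[
\limsup_{\e\to0}\big(X_\e(v_\e)-2\pi M|\log\e|\big)\le W_\eta(\mu)-2\pi M|\log\eta|+M\gamma+\eta .
\]

As in Lemma~\ref{lem:sample}, $\mu_{v_\e}$ is carried by the discs $B_{\rho+2\e}(x_h)$ and gives them the masses $d_h$. By Theorem~\ref{thm:XY}, these measures are relatively compact in the flat norm, and every cluster point belongs to $\X$ and has total variation at most $M$. A cluster point is therefore of the form $\sum_hd_h\delta_{y_h}$ with $|y_h-x_h|\le\rho$. Hence $\limsup_\e\fn{\mu_{v_\e}-\mu}\le M\rho$, and a diagonal argument as $\eta\to0$ gives~\eqref{eq:XYrec}.
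\end{proof}

\end{document}
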